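\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Landau equation far from equilibrium]
{Global smooth solutions far from equilibrium\\ for the inhomogeneous Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Landau equation on the three-dimensional torus, for all potentials from Coulomb to hard spheres. A bounded datum without vacuum, of any amplitude and any shape, generates a global smooth solution if its spatial oscillation is small in a negative Sobolev norm. For Coulomb, soft and Maxwellian potentials, we deduce that every continuous datum with Gaussian decay, vacuum allowed, generates a global smooth solution once the Knudsen number is large. For Maxwellian molecules at an arbitrary Knudsen number, every bounded datum with Gaussian decay generates a global smooth solution after an arbitrarily small mass of hot gas is added to it. Such data are therefore dense in the positive cone of $L^1\cap H^s$. All these solutions converge to equilibrium.
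\end{abstract}

\maketitle

\section{Introduction}\label{S1}

The density $f(t,x,v)\ge0$ of a gas with grazing collisions, with position $x$ in the torus $\TT_L=(\RR/L\ZZ)^3$ and velocity $v\in\RR^3$, obeys the Landau equation
\begin{equation}\label{landau}
\partial_tf+v\cdot\nabla_xf=Q(f,f),\qquad f|_{t=0}=f_0 .
\end{equation}
The collision operator is
\[
Q(g,f)=\nabla_v\cdot\int_{\RR^3}a(v-v_*)\big(g(v_*)\nabla f(v)-f(v)\nabla g(v_*)\big)\,dv_*,
\]
where $a(z)=|z|^\gamma(|z|^2I-z\otimes z)$ and $-3\le\gamma\le1$. The values $\gamma=-3,0,1$ correspond to the Coulomb potential, Maxwellian molecules and hard spheres.

For Maxwellian molecules in the whole space, Morimoto and Xu \cite{MX} proved that a small $H^r_x(L^2_v)$ perturbation of equilibrium, $r>3/2$, gives a global solution which is analytic for $t>0$. The central question is whether solutions remain smooth for all time without such a restriction on their size. Here we construct global smooth solutions whose data are close neither to a Maxwellian nor, in any strong norm, to a homogeneous state.

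We put $\la v\ra=(1+|v|^2)^{1/2}$ and $\|f\|_k=\operatorname{ess\,sup}_{x,v}\la v\ra^k|f|$, and we fix $m=10$. A \emph{solution} is a nonnegative function, continuous in time with values in $L^1$, which is bounded by a Gaussian in $v$ on compact time intervals and solves \eqref{landau}. We require it to be $C^\infty$ for $t>0$, with all derivatives rapidly decaying in $v$, locally uniformly in $t>0$. We write $\bar f$ for the mean of $f$ in $x$, and $M$ for the Maxwellian with the mass, momentum and energy of $\bar f_0$. The spatial oscillation of $f_0$ is measured by
\[
\omega(f_0)^2=\sum_{k\in\frac{2\pi}L\ZZ^3\setminus\{0\}}\int_{\RR^3}\frac{|\hat f_0(k,\xi)|^2}{1+|k|^2+|\xi|^2}\,d\xi ,
\]
where $\hat f_0(k,\xi)=L^{-3}\iint f_0e^{-ik\cdot x-i\xi\cdot v}\,dx\,dv$. This is the $H^{-1}_{x,v}$ norm of $f_0-\bar f_0$.

\begin{theorem}\label{T1}
Let $-3\le\gamma\le1$, $\Lambda\ge1$ and $\eta>0$. There is $\delta>0$ with the following property. Let $0<L\le\Lambda$, and let $f_0$ be a measurable function on $\TT_L\times\RR^3$ such that, for some $v_0\in\RR^3$,
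\begin{equation}\label{class}
\Lambda^{-1}\mathbf 1_{|v-v_0|\le1/\Lambda}\le f_0(x,v)\le\Lambda e^{-|v|^2/\Lambda}.
\end{equation}
If $\omega(f_0)\le\delta$, then \eqref{landau} has a global solution, and
\begin{equation}\label{concl}
\lim_{t\to\infty}\|f(t)-M\|_m=0,\qquad \sup_{t\ge\eta}\|f(t)-G(t)\|_m\le\eta,
\end{equation}
where $G$ is the spatially homogeneous solution with datum $\bar f_0$.
\end{theorem}

The constant $\Lambda$ is arbitrary, and no regularity is assumed. Under \eqref{class} we have
\begin{equation}\label{omegaL}
\omega(f_0)\le C_\Lambda L,
\end{equation}
so on a small torus every such datum is admissible. The next theorem develops this observation and allows vacuum.

\begin{theorem}\label{T2}
Let $-3\le\gamma\le0$ and $\Lambda\ge1$. There is $\eps_0>0$ with the following property. Let $g$ be measurable on $\TT_1\times\RR^3$, with $0\le g\le\Lambda e^{-|v|^2/\Lambda}$, and with $g\ge1/\Lambda$ on some ball of radius $1/\Lambda$ in phase space. Then, for $0<\eps\le\eps_0$, the datum $\eps g$ generates a global solution, and $\|f(t)-M\|_m\to0$.
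\end{theorem}

Every continuous $g\ge0$ with Gaussian decay, $g\not\equiv0$, is covered. The function $u=f/\eps$ solves
\begin{equation}\label{Kn}
\partial_tu+v\cdot\nabla_xu=\eps\,Q(u,u),\qquad u|_{t=0}=g.
\end{equation}
Thus Theorem \ref{T2} gives global regularity for \emph{arbitrary data at large Knudsen number} $1/\eps$. It also covers the hot data $\lambda^{-3}g(x,v/\lambda)$ with $\lambda$ large, which reduce to \eqref{Kn} with $\eps=\lambda^{\gamma-1}$. For $0<\gamma\le1$ the conclusion of Theorem \ref{T2} follows from Theorem \ref{T1} when $g$ satisfies \eqref{class}.

Our last result has no condition on the Knudsen number. Let $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$.

\begin{theorem}\label{T3}
Let $\gamma=0$, $\Lambda\ge1$ and $0<\eta\le1$. There is $U_0$ such that, for every measurable $g$ on $\TT_1\times\RR^3$ with $0\le g\le\Lambda e^{-|v|^2/\Lambda}$ and every $U\ge U_0$, the datum
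\[
f_0=g+\eta\,U^{-3}\mu(v/U)
\]
generates a global solution, and $\|f(t)-M\|_m\to0$. In particular, for every $s\ge0$, the data which generate global solutions are dense in the positive cone of $L^1\cap H^s(\TT_1\times\RR^3)$.
\end{theorem}

\begin{remark}
These theorems do not settle the regularity problem for all data. The thresholds are obtained by compactness and are not explicit. The gas added in Theorem \ref{T3} has small mass but large energy. We prove smoothness but not analyticity, and uniqueness only in the weak--strong form of Lemma \ref{unique}.

For $\gamma<-2$, a version of Theorem \ref{T2} without the lower bound on $g$ would already solve the general problem. Indeed, the datum $\eps g(x,v/V)$ with $V=\eps^{1/|\gamma+2|}$ reduces by scaling to the datum $g$ at Knudsen number one.
\end{remark}

Global smooth solutions of \eqref{landau} were known near a Maxwellian \cite{Guo,CM,KGH,DLSS,MX}, under smallness in norms that control the supremum in $x$. The weakly collisional theory of \cite{CLN}, which includes an electric field, is also set near a Maxwellian. Near vacuum they were known in the whole space, where particles disperse \cite{Luk,Cha,Li}. On the torus there is no dispersion, and the solutions of Theorem \ref{T2} undergo a full nonlinear relaxation.

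For large data we mention renormalized solutions with defect measure \cite{Vil}, conditional regularity \cite{GIMV,CSS,HS,Sn}, and local existence \cite{HST1,HST2}. Global regularity holds for the homogeneous equation, by the theorem of Guillen and Silvestre \cite{GS}, which we use. It has also been proved in the Fermi--Dirac case \cite{GH}. Singularities can form when $\sqrt3<\gamma\le2$ \cite{BCGJVY}.

The closest results known to us concern the Boltzmann equation with cutoff. They treat weakly inhomogeneous data \cite{AEP,GMM}, and data of large amplitude with small entropy or other small integral quantities \cite{DHWY,HJKLP}. From \cite{AEP} we take the plan of following a homogeneous solution until it is near equilibrium. Stability of global regularity under weak convergence has been studied for the Navier--Stokes equations in \cite{BCG}. Our barriers are of the type used in \cite{CSS,Sn}, our moment estimate is modeled on \cite{CDH}, and Lemma \ref{spread} is a version of the mass spreading of \cite{HST1}.

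Section \ref{S2} contains the local theory, with constants independent of the period. Section \ref{S3} treats the homogeneous equation. Section \ref{S4} shows that vacuum is filled uniformly in $\eps$, and Section \ref{S5} that a hot background spreads out an arbitrarily cold gas. The theorems are proved in Section \ref{S6}.

\section{Barriers and time-local solutions}\label{S2}

We regard functions on $\TT_L$ as periodic functions on $\RR^3$. No constant in this section depends on $L$. Derivatives without a subscript are taken in $v$. We put $Y=\partial_t+v\cdot\nabla_x$ and $z=v-v_*$, and write
\[
\cL_gu=Q(g,u)=\nabla\cdot(A\nabla u-bu)=A:\nabla^2u+cu .
\]
Here $A=A[g]=a*g$ and $b=b[g]=-2(|z|^\gamma z)*g$. Moreover $c=2(\gamma+3)|z|^\gamma*g$ if $\gamma>-3$, and $c=8\pi g$ if $\gamma=-3$. Let $\cP_K$ be the set of $g\ge0$ with $\|g\|_m\le K$ and $\rho:=\int g\,dv\ge1/K$ for all $x$.

\begin{lemma}\label{coef}
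If $g\ge0$ and $\|g\|_m\le K$, then
\begin{equation}\label{upper}
|A|+\la v\ra|b|+\la v\ra^2c+v\cdot Av\le CK\la v\ra^{\gamma+2}.
\end{equation}
If $g\in\cP_K$, then for all unit vectors $e$
\begin{equation}\label{ell}
C_K^{-1}\le\frac{e\cdot Ae}{\la v\ra^\gamma(1+|v\times e|^2)}\le C_K .
\end{equation}
The lower bound also holds if the mass of $g$ is bounded below and its mass, energy and entropy are bounded above. Finally, there is $\beta_K>0$ such that for $g\in\cP_K$, $0<\beta\le\beta_K$, $k\ge m$ and $w=\la v\ra^k$,
\begin{equation}\label{far}
\cL_gw^{-1}\le0,\qquad\cL_ge^{-\beta|v|^2}\le0,\qquad A:\nabla^2w+2b\cdot\nabla w+cw\le0
\end{equation}
whenever $|v|\ge R(K,k,\beta)$.
\end{lemma}

\begin{proof}
We have $e\cdot a(z)e=|z|^\gamma|z\times e|^2$ and $|z\times v|\le|z||v_*|$. Splitting the convolutions at $|v_*|=|v|/2$ gives \eqref{upper} and the upper bound in \eqref{ell}. It also gives, for $|v|\ge1$,
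\begin{gather*}
\tr A=2\rho|v|^{\gamma+2}+O(K|v|^{\gamma+1}),\qquad b\cdot v=-2\rho|v|^{\gamma+2}+O(K|v|^{\gamma+1}),\\
c=2(\gamma+3)\rho|v|^\gamma+O(K|v|^{\gamma-1}).
\end{gather*}
Hence the first and third expressions in \eqref{far} equal $-2(k-\gamma-3)\rho|v|^{\gamma\mp k}$, up to a relative error $O(1/|v|)$. The second follows from
\begin{equation}\label{gauss}
\cL_ge^{-\beta|v|^2}=\big(4\beta^2\,v\cdot Av-2\beta\tr A+c\big)e^{-\beta|v|^2}.
\end{equation}

Under either hypothesis for the lower bound, $g\ge d$ on a set of measure at least $d$ in $B_{1/d}$, for some controlled $d>0$. Remove from this set a thin tube around the line $v+\RR e$, of measure at most $d/2$. On the rest, $|z|\simeq\la v\ra$ and $|z\times e|\gtrsim1+|v\times e|$.
\end{proof}

We use the comparison principle for $Y-\cL_f$ throughout. For rough data it follows by integrating the inequality satisfied by the positive part of a difference, since $\cL_f$ is in divergence form. By \eqref{far},
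\begin{equation}\label{gaussunif}
f(t)\in\cP_K\text{ on }[0,T]\text{ and }f_0\le\Lambda e^{-|v|^2/\Lambda}\quad\Longrightarrow\quad f\le Ce^{-\beta|v|^2}\text{ on }[0,T],
\end{equation}
where $C$ and $\beta$ depend only on $K$ and $\Lambda$.

Suppose next that $f_0\ge\delta$ and $\tr A\le K'$ on $\TT_L\times B_r(v_0)$. Comparison with $\delta(1-r^{-2}|v-v_0|^2-2K'r^{-2}t)$ gives
\begin{equation}\label{lower}
f\ge\delta/2\quad\text{on }\TT_L\times B_{r/2}(v_0),\qquad 0\le t\le r^2/(8K').
\end{equation}
Finally, for $g\in\cP_K$ and $w=\la v\ra^k$ with $k\ge m$, integration by parts and Lemma \ref{coef} give
\begin{align}
\int wu\,\cL_gu\,dv&=-\int wA\nabla u\cdot\nabla u\,dv+\frac12\int u^2\big(A:\nabla^2w+2b\cdot\nabla w+cw\big)dv\notag\\
&\le-\lambda\int\la v\ra^{k-3}|\nabla u|^2dv+C\int wu^2dv ,\label{energy}
\end{align}
with $\lambda=\lambda(K)>0$.

We need the local estimates of Golse, Imbert, Mouhot and Vasseur \cite{GIMV}. Let
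\[
Q_r=\{t_0-r^2<t\le t_0,\ |x-x_0-(t-t_0)v_0|<r^3,\ |v-v_0|<r\}.
\]
Let $f\ge0$ be a bounded weak solution of $Yf=\nabla\cdot(A\nabla f)-b\cdot\nabla f+cf$ in $Q_r$, with $\nabla f\in L^2$. Assume that the coefficients are measurable, $\lambda\le A\le1/\lambda$ and $r|b|+r^2|c|\le1/\lambda$. Then $f$ is H\"older continuous in $Q_{r/2}$, with an exponent depending only on $\lambda$ and a norm controlled by $\sup_{Q_r}f$. Moreover
\begin{equation}\label{locmax}
f(t_0,x_0,v_0)\le\frac{C_\lambda}{|Q_r|}\int_{Q_r}f .
\end{equation}
The last estimate is stated in \cite{GIMV} with an $L^2$ mean; the usual interpolation argument gives the $L^1$ mean.

\begin{proposition}\label{reg}
Let $f$ be a weak solution on $(0,T]$ with $\nabla f\in L^2_{\rm loc}$ and $f(t)\in\cP_K$, and let $\tau>0$.

{\rm(a)} The function $f$ is H\"older continuous on $[\tau,T]\times\RR^3\times B_R$, with exponent and norm depending only on $\tau,R,K$.

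{\rm(b)} If $\sup_t\|f(t)\|_k\le C_k$ for every $k$, then $f$ is smooth and all its derivatives decay rapidly on $[\tau,T]$. The bounds depend only on $\tau$, $K$ and the $C_k$.
\end{proposition}

\begin{proof}
Part (a) follows from the result just quoted and Lemma \ref{coef}. Part (b) is the smoothing theorem of \cite{HS,Sn}. It is written there for $\gamma\ne0$, so we recall why the proof applies to every $\gamma$.

By \eqref{ell}, a linear change of variables depending only on $v_0$ makes the equation uniformly elliptic on a cylinder of size $\la v_0\ra^{-N}$ around the velocity $v_0$. The H\"older estimate and the Schauder estimate of \cite{HS} therefore hold with a fixed exponent and a polynomial loss in $v_0$. The decay of $f$ absorbs this loss. The coefficients are convolutions of $f$ and share its regularity. Applied to increments in $x$, the Schauder estimate gains two thirds of a derivative at each step. Derivatives in $v$ and $t$ are then obtained by differentiating the equation.
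\end{proof}

In particular, two solutions with values in some $\cP_K$ on adjacent time intervals, which agree at the common endpoint, form a solution.

\begin{lemma}\label{compact}
Let $f_n$ be solutions on $[0,T]$ with periods $L_n\to L\ge0$, with values in $\cP_K$ and a common Gaussian bound. Suppose that $f_n(0)\to f_0$ in distributions. Then a subsequence converges in $\|\cdot\|_m$, uniformly on each $[\tau,T]$, $\tau>0$, to a solution with datum $f_0$. The limit has period $L$ if $L>0$, and is independent of $x$ if $L=0$.
\end{lemma}

\begin{proof}
Convergence and smoothness for $t>0$ follow from Proposition \ref{reg}. By dominated convergence we pass to the limit in
\[
\iiint f_n\big(Y\varphi+A[f_n]:\nabla^2\varphi+2b[f_n]\cdot\nabla\varphi\big)=-\iint f_n(0)\varphi(0).
\]
By \eqref{energy}, the limit satisfies $f\in L^2_{t,x}H^1_v$ and $Yf\in L^2_{t,x}H^{-1}_v$ up to $t=0$. Such functions are continuous in time with values in $L^2$ \cite[Appendix A]{Deg}, so $f_0$ is attained strongly.
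\end{proof}

\begin{proposition}\label{local}
Let $0\le f_0\le\Lambda e^{-|v|^2/\Lambda}$ and $f_0\ge\delta$ on $\TT_L\times B_r(v_0)$. There is a solution on some interval $[0,\tau]$ such that
\[
\|f(t)\|_m\le4\|f_0\|_m,\qquad f\ge\delta/2\quad\text{on }\TT_L\times B_{r/3}(v_0).
\]
The time $\tau$ depends only on $\delta$, $r$ and upper bounds for $|v_0|$ and $\|f_0\|_m$. If $\gamma\le0$, then $\tau$ and the Gaussian bound of $f$ do not depend on $\delta$. If $f_0$ is independent of $x$, so is $f$.
\end{proposition}

\begin{proof}
Let $\zeta_h$ be a mollifier supported in $\{h<t<2h,\ |x|+|v|<h\}$. Let $0\le\chi\le1$ be a smooth cutoff equal to $1$ near $0$. Let $f^h$ be a mollification of $f_0$ for $t\le0$, and for $t>0$ solve
\[
Yf^h=\chi(hv)\,\cL_{g^h}f^h,\qquad g^h=\zeta_h*f^h .
\]
On each successive interval of length $h$, this is a linear Kolmogorov equation with given smooth coefficients. It has a smooth nonnegative solution by the Feynman--Kac formula.

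Put $K=\|f_0\|_m$. As long as $\|g^h\|_m\le8K$ and $g^h\ge\delta/2$ on $B_{r/4}(v_0)$, Lemma \ref{coef} shows that $e^{Ct}\la v\ra^{-m}$ and $e^{Ct-\beta|v|^2}$ are supersolutions, for some $C$ and small $\beta$. Together with \eqref{lower}, this gives the stated bounds for $f^h$ up to a time $\tau$ independent of small $h$, by induction over the intervals.

If $\gamma\le0$, the lower bound is not needed for the upper barriers. Indeed, by \eqref{upper} and \eqref{gauss} we may use $e^{CKt}\la v\ra^{-m}$ and $e^{CKt-\beta(t)|v|^2}$ with $\beta'=-CK\beta^2$.

The H\"older estimate of \cite{GIMV} and the local energy estimate are uniform in $h$ on bounded sets of velocities. We let $h\to0$ as in Lemma \ref{compact} and apply Proposition \ref{reg}.
\end{proof}

\begin{lemma}\label{unique}
Let $f$ and $G$ be solutions on $[0,T]$ with values in $\cP_K$ and the same datum. Suppose that
\[
\int_0^T\sup_x\|\la v\ra^{10}\nabla G\|_{L^2_v}^2\,dt<\infty .
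\]
Then $f=G$. The hypothesis holds whenever $G$ is independent of $x$.
\end{lemma}

\begin{proof}
The difference $h=f-G$ solves $Yh=\cL_fh+\nabla\cdot J$, with $J=A[h]\nabla G-b[h]G$. Put $n(t,x)=\|\la v\ra^5h\|_{L^2_v}$. Near $z=0$ the kernel of $A$ is in $L^2$ and that of $b$ is in $L^1$. Hence $|A[h]|\le C\la v\ra^3n$ and $\|\la v\ra^{-4}b[h]\|_{L^2_v}\le Cn$. It follows that
\[
\|\la v\ra^7J\|_{L^2_v}\le Cn\big(\|\la v\ra^{10}\nabla G\|_{L^2_v}+\|G\|_{11}\big).
\]
Multiply the equation by $\la v\ra^{10}h$, and use \eqref{energy} to absorb $\nabla h$. We get
\[
\frac d{dt}\int n^2dx\le C\Big(1+\sup_x\|\la v\ra^{10}\nabla G\|^2_{L^2_v}\Big)\int n^2dx,
\]
and Gronwall's lemma gives $h=0$. The last assertion is \eqref{energy} with $u=g=G$ and $k=24$.
\end{proof}

\section{Relaxation of homogeneous solutions}\label{S3}

Solutions conserve mass, momentum and energy. The entropy $\iint f\log f$ decreases at the rate $\int D(f)\,dx$, where
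\[
D(f)=\frac12\iint ff_*\,a(z):\big(\nabla\log f-\nabla_*\log f_*\big)^{\otimes2}\,dv\,dv_* .
\]

\begin{lemma}\label{lasalle}
Let $f$ be a global solution and $t_n\to\infty$. Suppose that $f(t)\in\cP_K$ and $\|f(t)\|_k\le C_k$ for all $k$, for $t\in[t_n,t_n+1]$. Then $\|f(t_n+1)-M\|_m\to0$.
\end{lemma}

\begin{proof}
By Proposition \ref{reg}, every subsequence of $f(t_n+\cdot)$ has a further subsequence converging on $(0,1]$, with all derivatives and weights. The entropy is monotone and bounded below, so the limit is a solution of constant entropy. By the $H$-theorem it is a local Maxwellian, and it solves $Yf=0$. On the torus, such a function is a global Maxwellian \cite{Des}. The conservation laws identify it with $M$.
\end{proof}

\begin{proposition}\label{homog}
Let $G$ be the solution with a datum which is independent of $x$ and satisfies \eqref{class}. Then $G$ is global, and $\liminf_{t\to\infty}\|G(t)-M\|_m=0$.
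\end{proposition}

\begin{proof}
Guillen and Silvestre \cite[Theorems 1.1 and 1.2]{GS} proved the following for $-3\le\gamma\le1$. The homogeneous solution with a datum bounded by a Maxwellian is global, smooth and bounded by a Maxwellian. Its Fisher information $\int|\nabla G|^2/G$ is nonincreasing.

The Fisher information is finite at $t=1$, because $G(1)$ is a nonnegative Schwartz function. Sobolev's inequality for $\sqrt G$ then gives
\begin{equation}\label{L3}
\sup_{t\ge1}\|G(t)\|_{L^3}<\infty .
\end{equation}

\emph{Step 1: moments.} Put $N_k=\int\la v\ra^kG\,dv$. We claim that, for every $k$,
\begin{equation}\label{avmom}
\int_1^TN_k\,dt\le C_kT,\qquad T\ge1 .
\end{equation}
For $\gamma>0$, all moments are bounded for $t\ge1$ \cite{DV}. Let $\gamma\le0$, $k>4$ and $\varphi=\la v\ra^k$. Then
\[
N_k'=-\frac12\iint a(z)(G_*\nabla G-G\nabla_*G_*)\cdot(\nabla\varphi-\nabla_*\varphi_*).
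\]
Split $a$ with a smooth radial cutoff $\chi(z)$ supported in $B_1$ and equal to $1$ on $B_{1/2}$. By the Cauchy--Schwarz inequality, the part containing $\chi$ is at most
\[
CD^{1/2}\Big(\iint_{|z|\le1}GG_*|z|^{\gamma+4}\la v\ra^{2k-4}\Big)^{1/2}\le CD^{1/2}N_{k-2}\le C\big(DN_kN_{k+\gamma}\big)^{1/2}.
\]
After integration by parts, the other part is $\iint GG_*\psi W$. Here $\psi=(1-\chi)|z|^\gamma$ and
\begin{align*}
W(v,v_*)&=(|z|^2I-z\otimes z):\nabla^2\varphi(v)-4z\cdot\nabla\varphi(v)\\
&=k\la v\ra^{k-2}\Big(2|v_*|^2-2|v|^2+(k-2)\frac{|v\times v_*|^2}{\la v\ra^2}\Big)\\
&\le k\la v\ra^{k-2}\big(k\la v_*\ra^2-2\la v\ra^2\big).
\end{align*}

On the symmetric set $E=\{4|z|\le\la v\ra+\la v_*\ra\}$ we have $\la v\ra\simeq\la v_*\ra$ and $|W(v,v_*)+W(v_*,v)|\le C|z|^2\la v\ra^{k-2}$. So $E$ contributes at most
\[
CN_2N_{k-4+(\gamma+2)_+}\le CN_{k+\gamma-1}.
\]
Outside $E$ we have $\psi\le C\la v\ra^\gamma$, and the positive term contributes at most $CN_2N_{k+\gamma-2}$. In the negative term we keep only $|v_*|\le R_0$ and $|v|\gg R_0$, where $B_{R_0}$ carries half of the mass. This gives $-\kappa N_{k+\gamma}+C$ with $\kappa>0$. By interpolation and Young's inequality,
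\[
N_k'+\tfrac\kappa2N_{k+\gamma}\le C+CDN_k .
\]
Since $\int_1^\infty D\,dt<\infty$, an integrating factor gives \eqref{avmom}.

\emph{Step 2: pointwise bounds.} For $t\ge1$, the function $G$ solves $\partial_tG=\nabla\cdot(A\nabla G-bG)$. By Lemma \ref{coef}, \eqref{L3} and the bounds on energy (on $N_3$ if $\gamma>0$),
\[
C^{-1}\la v\ra^{-3}\le A\le C\la v\ra^3,\qquad\|b(t)\|_{L^6(B_1(v))}\le C\la v\ra^2 .
\]
We apply the local maximum estimate for parabolic equations \cite{AS}. Its constant, produced by Moser's iteration, is polynomial in these bounds. Thus, for some fixed $N$,
\[
G(t,v)\le C\la v\ra^N\int_{t-1}^t\int_{B_1(v)}G,\qquad t\ge2 .
\]
By \eqref{avmom} there are times $t_n\to\infty$ along which $\sum_k2^{-k}C_k^{-1}\int_{t_n-1}^{t_n+1}N_k\,dt$ is bounded. Hence every norm $\|G(t)\|_k$ is bounded on $[t_n,t_n+1]$, uniformly in $n$. Lemma \ref{lasalle} completes the proof.
\end{proof}

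\section{Spreading of mass at large Knudsen number}\label{S4}

Let $u\ge0$ be $1$-periodic in $x$ and satisfy $Yu\ge B:\nabla^2u$, where $B(t,x,v)$ is a nonnegative symmetric matrix. We use two barriers.

\smallskip
\noindent{\bf(a) Transport.} Suppose that $u(0)\ge\delta$ on $B_r(x_0)\times B_\varrho(w)$ and $\tr B\le K'$ for $v\in B_\varrho(w)$. The function
\[
\delta\Big(1-\frac{|x-x_0-tv|^2}{r^2}-\frac{|v-w|^2}{\varrho^2}-2K'\Big(\frac{t^3}{r^2}+\frac t{\varrho^2}\Big)\Big)
\]
is a subsolution where it is positive. Hence $u\ge\delta/4$ on the set
\[
\{|x-x_0-tv|\le r/2,\ |v-w|\le\varrho/2\},
\]
as long as $K'(t^3r^{-2}+t\varrho^{-2})\le1/8$.

\smallskip
\noindent{\bf(b) Diffusion.} Suppose that $u(0)\ge\delta$ on $B_r(x_0)\times B_r(w)$. Let $R>r$ and $0<s\le r/(2|w|+2R)$, and suppose that $\lambda\le B\le1/\lambda$ on $[0,s]\times B_r(x_0)\times B_R(w)$. Then
\[
u(s)\ge c(r,R,s,\lambda)\,\delta\quad\text{on }B_{r/2}(x_0)\times B_{R/2}(w).
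\]
To see this, put $\varrho^2=r^2+\kappa t$ with $\kappa=(R^2-r^2)/s$, and $y=|v-w|^2/\varrho^2$. For $\phi=\varrho^{-2q}(1-y)_+^2$ and $y<1$ we have
\[
\varrho^{2q+2}(\partial_t\phi-B:\nabla^2\phi)\le-\kappa q(1-y)^2+(2\kappa+4\tr B)(1-y)-8\lambda y .
\]
This is nonpositive for large $q$. Compare $u$ with $\delta r^{2q}\phi$ on $\{|x-x_0|\le r-(|w|+R)t\}\times B_R(w)$. No condition is needed on the lateral boundary of the cone, since no characteristic enters there.

\begin{lemma}\label{spread}
Assume that $B\le K\la v\ra^2$, and that the following holds.
\begin{itemize}
\item[(E)] For every $d>0$ there is $\lambda(d)>0$ such that $B(t,x,\cdot)\ge\lambda(d)$ on $B_{1/d}$ whenever $u(t,x,\cdot)\ge d$ on a ball of radius $d$ in $B_{1/d}$.
\end{itemize}
Suppose that $u(0)\ge\delta$ on $B_\delta(x_0)\times B_\delta(v_0)$, where $\delta\le1$ and $|v_0|\le1/\delta$. Then for $0<t\le t_0(\delta,K)$,
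\[
u(t)\ge c(t,\delta,K,\lambda)>0\quad\text{on }\TT_1\times B_1 .
\]
The hypotheses are used only for $|v|\le30/t$.
\end{lemma}

\begin{proof}
By (a), $u\ge\delta/4$ on $B_{\delta/4}(x_0)\times B_{\delta/4}(v_0)$ for a time depending only on $\delta$ and $K$. By (E), the matrix $B$ is elliptic over $B_{\delta/4}(x_0)$ during this time. By (b) with $R=20/t$, there are $s_1\le t/4$ and $c_1>0$ such that $u(s_1)\ge c_1$ on $B_{\delta/8}(x_0)\times B_{9/t}$.

Every point of the torus has a representative $x$ with $|x-x_0|\le1$. Put $w=(x-x_0)/(t-s_1)$, so that $|w|\le2/t$. Apply (a) from time $s_1$, with $r=\delta/8$, $\varrho=1/t$ and $K'=CKt^{-2}$. Its condition holds up to time $t$ if $Kt/\delta^2$ is small.

Therefore, with $r'=\delta/100$, we have $u\ge c_1/4$ on $B_{r'}(x)\times B_{r'}(w)$ during $[t-r't,t]$. Apply (E), and then (b) with $R=20/t$ on the last part of this interval. This bounds $u(t,x,\cdot)$ from below on $B_1$.
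\end{proof}

\begin{proposition}\label{fill}
Let $\gamma\le0$ and let $g$ be as in Theorem \ref{T2}. There is $\Lambda'=\Lambda'(\Lambda)$ such that, for $\eps$ small depending on $\Lambda$, equation \eqref{Kn} has a solution on an interval $[0,t_\eps]$, and $u(t_\eps)$ satisfies \eqref{class} with $\Lambda'$.
\end{proposition}

\begin{proof}
A function $u$ solves \eqref{Kn} on $\TT_1$ if and only if $u(t/\eps,x/\eps,v)$ solves \eqref{landau} on $\TT_\eps$. By Proposition \ref{local}, the data $g+\vartheta e^{-|v|^2}$, $0<\vartheta\le1$, generate solutions $u^\vartheta$ of \eqref{Kn} on $[0,\tau/\eps]$. The time $\tau$ and a Gaussian bound for $u^\vartheta$ depend only on $\Lambda$. We also have $g\ge\delta$ on some $B_\delta(x_0)\times B_\delta(v_0)$ with $|v_0|\le1/\delta$ and $\delta=\delta(\Lambda)$.

\emph{Step 1: the limit $\vartheta\to0$.} Lemma \ref{spread} applies with $B=\eps A[u^\vartheta]$, and (E) follows from Lemma \ref{coef}. So for each small $t>0$ we have a positive lower bound for $u^\vartheta(t)$ on $\TT_1\times B_1$, independent of $\vartheta$. After decreasing $\tau$, \eqref{lower} propagates half of this bound on $B_{1/2}$ up to time $\tau/\eps$.

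By Proposition \ref{reg}, a subsequence of $u^\vartheta$ converges to a function $u$ which is smooth and solves \eqref{Kn} for $t>0$. The weak formulation passes to the limit up to $t=0$. Moreover $\frac d{dt}\|u^\vartheta\|_{L^2}^2\le C\eps\|u^\vartheta\|^2_{L^2}$, so the datum $g$ is attained strongly.

\emph{Step 2: uniform ellipticity.} From now on, constants depend only on $\Lambda$. Apply (a) with $K'=C\eps$. There is $\kappa\in(0,1]$ such that, with $t_1=\kappa\eps^{-1/3}$,
\begin{equation}\label{tube}
u\ge\delta/4\quad\text{if }|x-x_0-tv|\le\delta/2,\quad|v-v_0|\le\delta/2,\quad t\le2t_1 .
\end{equation}
For large $t$ and every $x$, the set of $v\in B_{\delta/2}(v_0)$ with $x-x_0-tv\in B_{\delta/2}+\ZZ^3$ has measure at least $c\delta^6$. So for small $\eps$ we have $u(t)\in\cP_K$ on $[t_1,2t_1]$, with $K$ independent of $\eps$.

\emph{Step 3: a lower bound independent of $x$.} Fix $w\in B_{\delta/4}(v_0)$. For $0\le s\le\kappa$ put
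\[
\tilde u(s,y,p)=u(t,y+tw,w+\eps^{1/3}p),\qquad t=t_1+\eps^{-1/3}s .
\]
This function is $1$-periodic in $y$, and
\[
\partial_s\tilde u+p\cdot\nabla_y\tilde u\ge A[u]:\nabla_p^2\tilde u .
\]
By Step 2, the matrix $A[u]$ is uniformly bounded and elliptic for $|p|\le\eps^{-1/3}$. By \eqref{tube}, $\tilde u(0)\ge\delta/4$ on $B_{\delta/4}(x_0)\times B_{\delta/4}(0)$.

Lemma \ref{spread} gives $s_*\le\kappa$ and $c_*>0$, independent of $w$ and of small $\eps$, such that $\tilde u(s_*,y,0)\ge c_*$ for all $y$. Thus $u(t_\eps)\ge c_*$ on $\TT_1\times B_{\delta/4}(v_0)$, where $t_\eps=t_1+\eps^{-1/3}s_*$.
\end{proof}

\section{Heating of a cold gas}\label{S5}

In this section $\gamma=0$. Measured in units of the thermal speed $U=1/\sigma$ of the added gas, the datum of Theorem \ref{T3} is a Maxwellian plus a component concentrated on $|v|\lesssim\sigma$. We show that this component becomes bounded, uniformly in $\sigma$.

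\begin{proposition}\label{heat}
Let $\gamma=0$, $\Lambda\ge1$ and $0<\eta\le1$. There are $t_1>0$ and $\Lambda'\ge1$ with the following property. If $\sigma^2\le t_1$, $L>0$ and
\[
\eta\mu\le f_0\le\mu+\Lambda\sigma^{-3}e^{-|v|^2/(\Lambda\sigma^2)},
\]
then \eqref{landau} has a solution on $[0,t_1]$, and $f(t_1)$ satisfies \eqref{class} with $\Lambda'$.
\end{proposition}

\begin{proof}
Put $n_j(t)=\int|v|^j\sup_xf\,dv$. Since $\gamma=0$,
\begin{equation}\label{maxw}
\begin{gathered}
|A|\le2n_0|v|^2+2n_2,\qquad|b|\le2n_0|v|+2\sqrt{n_0n_2},\\
c\le6n_0,\qquad v\cdot Av\le n_2|v|^2 .
\end{gathered}
\end{equation}
Set
\[
E=1+\int|v|^2e^{-|v|^2/4}dv,\qquad\beta=\min\Big(\frac1{8E},\frac1\Lambda\Big),\qquad R_0=\frac2{\sqrt\beta},
\]
and $r=r(t)=(\sigma^2+t)^{1/2}$. Suppose that the solution exists on $[0,T]$, $T\le t_1$, and satisfies
\begin{equation}\label{boot}
n_0\le K,\qquad n_2\le E .
\end{equation}
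We shall choose $K$ large, and then $t_1$ small, in particular so that $K^2t_1\ll1$. Constants $C$ below depend on $\Lambda$ and $\eta$, but not on $K$ or $\sigma$. By \eqref{lower},
\begin{equation}\label{bg}
f\ge1/C\ \text{ on }\TT_L\times B_{1/2},\qquad\text{and hence}\quad A\ge1/C\ \text{ on }B_1 .
\end{equation}

\emph{Step 1.} We show that
\begin{equation}\label{core}
f\le K_1r^{-3}\quad\text{for }|v|\le R_0r,
\end{equation}
with $K_1$ independent of $K$. For $t\le\sigma^2$ this follows from $\sup f\le e^{6Kt}\sup f_0$. Let $t>\sigma^2$, and fix $r=r(t)$, $x_0\in\RR^3$ and $|v_0|\le R_0r$. For $0\le s\le t$ put
\[
\psi(s,x,v)=\Big\la\frac vr\Big\ra^{-2}\Big\la\frac{x-x_0-(s-t)v}{r^3}\Big\ra^{-4},\qquad Z(s)=\iint_{\RR^6}f\psi\,dx\,dv .
\]
Then $Y\psi=0$. Since $t\le r^2$, we also have $|\nabla^j\psi|\le Cr^{-j}\psi$ for $j=1,2$. By \eqref{maxw} and \eqref{boot},
\begin{align*}
Z'&=\iint f\big(A:\nabla^2\psi+2b\cdot\nabla\psi\big)\\
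&\le C\iint f\psi\big(r^{-2}+K\la v/r\ra^2\big)\le Cr^{-2}Z+CK^2r^9 .
\end{align*}
Moreover $Z(0)\le Cr^9n_0(0)\le Cr^9$. Hence $Z\le Cr^9(1+K^2r^2)\le Cr^9$ on $[0,t]$.

Consider the cylinder $Q_{r/2}$ with top center $(t,x_0,v_0)$. On it $\psi\ge1/C$, so the mean of $f$ over it is at most $Cr^{-3}$. On the same cylinder, \eqref{maxw} and \eqref{bg} give $1/C\le A\le C$ and $r|b|+r^2c\le C$. Now \eqref{core} follows from \eqref{locmax}.

\emph{Step 2.} Put $K_2=e^4K_1+\Lambda$ and
\[
\Phi_1=(2\pi)^{-3/2}\exp\Big(6Kt-\frac{|v|^2}{2+4Et}\Big),\qquad\Phi_2=K_2r^{-3}e^{-\beta|v|^2/r^2}.
\]
By \eqref{gauss} and \eqref{maxw}, $\Phi_1$ is a supersolution. For small $t_1$ we have $\Phi_1\le e^{-|v|^2/4}$. For $|v|\ge R_0r$,
\[
\frac{\partial_t\Phi_2-\cL_f\Phi_2}{\Phi_2}\ge(\beta-4E\beta^2)\frac{|v|^2}{r^4}-\frac3{2r^2}-6K\ge\frac1{2r^2}-6K\ge0 .
\]
We have $f\le\Phi_1+\Phi_2$ at $t=0$, and also on $|v|\le R_0r$ by \eqref{core}. By comparison,
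\begin{equation}\label{twoscale}
f\le e^{-|v|^2/4}+K_2r^{-3}e^{-\beta|v|^2/r^2}\qquad\text{on }[0,T].
\end{equation}
Thus $n_0\le C_1$ and $n_2\le E-1+C_1r^2$, with $C_1$ independent of $K$. Choose $K=2C_1$ and $t_1$ small. Then \eqref{boot} improves strictly.

\emph{Step 3.} For fixed $\sigma$, Proposition \ref{local} gives a local solution. Compare it with a sum of two Gaussians whose parameters vary continuously from those of the initial bound, using \eqref{gauss} and \eqref{maxw}. This shows that \eqref{boot} holds for a short time.

For $t>0$ the functions $n_j$ are continuous. The bounds \eqref{bg} and \eqref{twoscale} allow us to continue the solution by Proposition \ref{local}. Hence it exists and satisfies these bounds on $[0,t_1]$. Since $t_1\le r(t_1)^2\le2t_1$, they give \eqref{class} at time $t_1$, uniformly in $\sigma$.
\end{proof}

\section{End of the proofs}\label{S6}

\subsection{Stability of Maxwellians, uniformly in the period}

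\begin{proposition}\label{trap}
Let $L\le\Lambda$, and let $M$ range over a compact family of Maxwellians of positive density and temperature. For every $\eta>0$ there is $\theta>0$ with the following property. Let $f$ be a solution on $[0,t_0]$, $t_0>0$, whose associated Maxwellian is $M$, and suppose that $\|f(t_0)-M\|_m\le\theta$. Then $f$ extends to a global solution,
\[
\sup_{t\ge t_0}\|f(t)-M\|_m\le\eta,\qquad\text{and}\qquad\|f(t)-M\|_m\to0 .
\]
\end{proposition}

\begin{proof}
Decrease $\eta$ so that $\|f-M\|_m\le\eta$ implies both $f\in\cP_K$ and a positive lower bound for $f$ on a ball of velocities, with uniform constants. Choose $R$ such that, for $|v|\ge R$,
\[
\cL_g\la v\ra^{-m}\le0\quad\text{for all }g\in\cP_K,\qquad M\le\tfrac\eta4\la v\ra^{-m}.
\]
Consider an interval $[t_0,T]$ on which the solution exists and $\|f-M\|_m\le\eta$.

The difference $h=f-M$ solves $Yh=\cL_fh+Q(h,M)$, and $\|Q(h,M)\|_m\le C\|h\|_m$. Comparison with $e^{Ct}\la v\ra^{-m}$ and Gronwall's lemma give $\|h(t)\|_m\le C\theta$ for $t\le t_0+1$.

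The relative entropy equals $L^{-3}\iint(f\log f-M\log M)$. It is nonincreasing, and its value at $t_0$ tends to $0$ with $\theta$. By the Csisz\'ar--Kullback inequality, $L^{-3}\|h(t)\|_{L^1}$ tends to $0$ with $\theta$, uniformly for $t\ge t_0$. By periodicity, for every $x_0$,
\[
\int_{B_1(x_0)}\int|h|\,dv\,dx\le(2+2\Lambda)^3L^{-3}\|h\|_{L^1}.
\]
For $t\ge t_0+1$, Proposition \ref{reg}(a) turns this into uniform smallness of $h$ on $|v|\le R$. So for small $\theta$, independent of $T$ and $L$,
\[
\la v\ra^m|h|\le\eta/4\qquad\text{for }|v|\le R,\quad t_0\le t\le T .
\]

It follows that $f\le\frac\eta2\la v\ra^{-m}$ on $|v|=R$. The same bound holds on $|v|\ge R$ at time $t_0$. By comparison it holds for all $|v|\ge R$ and $t\le T$. Since $f$ and $M$ are nonnegative, we obtain $\|h\|_m\le\eta/2$ on $[t_0,T]$.

By \eqref{gaussunif}, $f$ has a Gaussian bound independent of $T$. Proposition \ref{local} and continuity now give a global solution with $\|h\|_m\le\eta$. Convergence follows from Lemma \ref{lasalle}.
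\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Fix $\Lambda$ and $\eta$. Let $f_{0,n}$ satisfy \eqref{class}, with periods $L_n\le\Lambda$ and $\omega(f_{0,n})\to0$. It suffices to prove the conclusion along some subsequence of every such sequence.

We may assume that $L_n\to L\ge0$, and that $\bar f_{0,n}\to g$ weakly-$*$, where $g$ satisfies \eqref{class}. Then $f_{0,n}\to g$ in distributions on $\RR^6$. Indeed, for $\varphi\in C_c^\infty(\RR^6)$, Fourier expansion and the Cauchy--Schwarz inequality give
\[
\Big|\iint(f_{0,n}-\bar f_{0,n})\varphi\Big|\le C_{\varphi,\Lambda}\,\omega(f_{0,n}),
\]
since the dual lattice has spacing at least $2\pi/\Lambda$.

Let $G_\infty$ be the homogeneous solution with datum $g$. The Maxwellians $M_n$ of $f_{0,n}$ converge to the Maxwellian $M_\infty$ of $g$. Let $\theta$ be given by Proposition \ref{trap} for this family and the tolerance $\eta/2$. By Proposition \ref{homog}, there is $T>\eta$ such that
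\begin{equation}\label{late}
\|G_\infty(T)-M_\infty\|_m\le\theta/2 .
\end{equation}

Proposition \ref{local} gives solutions $f_n$ with data $f_{0,n}$ on a common interval $[0,\tau]$, where $\tau<T$. Choose $K$ such that $f_n(t)\in\cP_{K/2}$ on $[0,\tau]$ and $G_\infty(t)\in\cP_{K/2}$ on $[0,T]$. Let $T_n\in[\tau,T]$ be the supremum of the times up to which $f_n$ extends with values in $\cP_K$. Such an extension is unique by Lemma \ref{unique}, applied from time $\tau$. By \eqref{gaussunif}, the $f_n$ have a common Gaussian bound. By Proposition \ref{reg}, they extend to $[0,T_n]$ and are equicontinuous in $\|\cdot\|_m$ away from $t=0$.

We may assume that $T_n\to T_*$. By Lemma \ref{compact}, a subsequence converges on $(0,T_*)$ to a solution with datum $g$. This datum does not depend on $x$, so Lemma \ref{unique} identifies the limit with $G_\infty$. Consequently, for every $\tau'\in(0,\tau]$,
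\begin{equation}\label{conv}
\sup_{\tau'\le t\le T_n}\|f_n(t)-G_\infty(t)\|_m\longrightarrow0 .
\end{equation}

For large $n$, it follows that $f_n(T_n)\in\cP_{3K/4}$. Also, $f_n(T_n)$ is bounded below on $\TT_{L_n}\times B$ for some ball $B$, because $G_\infty(T_*)$ is continuous and nonzero. Proposition \ref{local} continues $f_n$ beyond $T_n$, and by continuity it stays in $\cP_K$ for a while. Therefore $T_n=T$.

By \eqref{late} and \eqref{conv}, $\|f_n(T)-M_n\|_m\le\theta$ for large $n$. Proposition \ref{trap} shows that $f_n$ is global, converges to $M_n$, and stays within $\eta/2$ of $M_n$ for $t\ge T$.

The same argument applies to the homogeneous solutions $G_n$ with data $\bar f_{0,n}$. They converge to $G_\infty$ uniformly on $[\eta,T]$, and stay within $\eta/2$ of $M_n$ afterwards. Hence $\sup_{t\ge\eta}\|f_n(t)-G_n(t)\|_m\le\eta$ for large $n$. This proves \eqref{concl}. \qed

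\subsection{Proof of Theorem \ref{T2}}

Let $u$ be the solution of Proposition \ref{fill}. The function $u(t_\eps,x/\eps,v)$ on $\TT_\eps\times\RR^3$ satisfies \eqref{class} with a constant $\Lambda'$ independent of $\eps$. By \eqref{omegaL}, Theorem \ref{T1} applies to it when $\eps$ is small. Scaling back extends $u$ to a global solution of \eqref{Kn} which converges to its Maxwellian. We take $f=\eps u$. \qed

\subsection{Proof of Theorem \ref{T3}}

For $\gamma=0$, a function $f$ solves \eqref{landau} on $\TT_1$ if and only if $F(t,x,v)=U^3f(t,Ux,Uv)$ solves it on $\TT_\sigma$, where $\sigma=1/U$. The datum of $F$ is
\[
F_0=\eta\mu(v)+\sigma^{-3}g(x/\sigma,v/\sigma).
\]
For large $U$, Proposition \ref{heat} gives a solution on $[0,t_1]$, and $F(t_1)$ satisfies \eqref{class} with a constant independent of $U$. By \eqref{omegaL}, $\omega(F(t_1))\le C/U$. Theorem \ref{T1} therefore continues $F$ to a global solution which converges to its Maxwellian.

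Finally, nonnegative smooth functions with compact support are dense in the positive cone of $L^1\cap H^s$. The added term has $L^1$ norm $\eta$ and $H^s$ norm $O(U^{-3/2})$. Since $\eta$ is arbitrary, the density statement follows. \qed

\end{document}
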